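\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Sharp flux threshold for zero-energy states of a Dirac particle with arbitrary position-dependent mass and Aharonov-Casher coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a planar Dirac particle with position-dependent mass and Aharonov-Casher coupling has at most $\lfloor \Phi _{+}/\pi \rfloor +\lfloor \Phi _{-}/\pi \rfloor$ bound states of zero energy, where $\Phi _{\pm }$ are the fluxes due to the charges of each sign. The bound does not depend on the mass profile and requires no symmetry. For charges of one sign, a first state requires a flux of at least $\pi$ and a second a flux of at least $3\pi$, and both numbers are optimal.
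\end{abstract}

\section{Introduction}

In a comment on the paper by Oliveira, Borges and Sousa \cite{obs}, Mendrot and de Castro \cite{com} showed that the spectrum proposed there for a neutral fermion with position-dependent mass under the Aharonov-Casher effect \cite{ac84} had not been validly derived. The derivation used a chirality matrix which does not exist in $2+1$ dimensions, squared the Dirac equation incorrectly, and ignored one of the two representations of the $\gamma$-matrices. The comment did not determine what the spectrum of such a particle can be.

Exact answers are now available for circularly symmetric potentials of Coulomb and oscillator type \cite{coul,osc}. For a general profile, the basic question is whether a level can reach zero energy, and so pass from the particle side of the spectrum to the antiparticle side. A mass that changes sign binds states of arbitrarily low energy along its line of zeros. For a single closed line in the adiabatic regime, Tudorovskiy, Nazaikinskii and Katsnelson \cite{tnk} found that these levels cross zero when the enclosed flux is close to an odd multiple of $\pi$.

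Rigorous results without symmetry are known when one of the two interactions is absent. With no mass, the Aharonov-Casher theorem \cite{ac79} says that the number of zero modes is the largest integer below $|\Phi |/2\pi$, where $\Phi \neq 0$ is the total flux. With no flux, Gontier and Van Den Bosch \cite{gv} recently proved that a constant mass plus a real scalar potential in $L^{q}(\mathbb{R}^{2})$, $q>2$, has no zero mode. Their proof splits the equation by complex conjugation and applies a maximum principle, which is also familiar from the near-critical Ising model \cite{pvw}. A generic flux destroys that splitting.

Here both interactions are present. We prove that the number $d$ of independent zero modes obeys
\begin{equation}
d\leq \nu ,\qquad \nu =\left\lfloor \frac{\Phi _{+}}{\pi }\right\rfloor +\left\lfloor \frac{\Phi _{-}}{\pi }\right\rfloor ,  \label{main}
\end{equation}
for every mass in a class that includes all bounded functions. The planar theorem of Ref. \cite{gv} is the case of vanishing field. For charges of one sign we also prove that $d\leq 1$ below a flux of $3\pi$. Conversely, $d$ zero modes do occur as soon as the flux exceeds $(2d-1)\pi$, so the thresholds $\pi$ and $3\pi$ cannot be raised. For a particle in a circular cavity we obtain an explicit gap around zero, which extends a bound of Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{gap} to nonzero mass and flux.

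Several tools are borrowed. The local description of zeros is the similarity principle for generalized analytic functions \cite{vek}. Reflection across an infinite-mass boundary, and the counting of boundary zeros with half weight, appear in Refs. \cite{gap,zha} for the free massless equation. Bounding a multiplicity by forcing zeros goes back to Cheng \cite{che}, and one step uses Hopf's secant argument \cite{hop}. The new ingredient is an inequality between the flux and the winding numbers of the two spinor components, in which the mass drops out at zero energy.

The aim of this paper is to derive these results from the first-order equation alone, for both representations of the $\gamma$-matrices.

\section{The Dirac equation in the plane and in a cavity}

With $\hbar =c=1$ and the conventions of Ref. \cite{com}, the Hamiltonian is
\begin{equation}
H=\sigma _{1}(p_{1}-A_{1})+s\sigma _{2}(p_{2}-A_{2})+\sigma _{3}m(\mathbf{r}),\qquad s=\pm 1.
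\end{equation}
For a magnetic moment $\mu$ in an electric field $\boldsymbol{\mathcal{E}}$ one has, up to a sign convention, $\mathbf{A}=\mu (-\mathcal{E}_{2},\mathcal{E}_{1})$ \cite{hag}. Hence $B=\partial _{1}A_{2}-\partial _{2}A_{1}=\mu \nabla \cdot \boldsymbol{\mathcal{E}}$ is proportional to the charge density. Everything below also applies to a charged particle in a magnetic field $B$. Conjugation by $\sigma _{2}$ turns $H$ with $s=-1$ into $-H$ with $s=1$. Our statements are invariant under $E\rightarrow -E$, so we may set $s=1$.

Write $z=x_{1}+ix_{2}=re^{i\theta }$, $\dbar=(\partial _{1}+i\partial _{2})/2$ and $\nabla ^{\perp }=(-\partial _{2},\partial _{1})$. We make two assumptions.

\begin{itemize}
\item[(a)] $B=B_{0}+\sum_{j}\Phi _{j}\delta (z-z_{j})$, where $B_{0}$ is integrable and locally bounded, and there are finitely many charged lines, with $|\Phi _{j}|<\pi$. We denote by $\Phi _{+}$ and $\Phi _{-}$ the integrals of the positive and negative parts of $B$, lines included. Both are nonnegative.

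\item[(b)] The mass $m$ is real, belongs to $L_{\mathrm{loc}}^{q}$ for some $q>2$, is bounded near the lines, and satisfies $\int_{r<R}m^{2}\leq CR^{2}$ for $R\geq 1$.
\end{itemize}

\noindent A \emph{zero mode} is a spinor $\psi \in L^{2}\cap L_{\mathrm{loc}}^{4}$ which solves $H\psi =0$ away from the lines. The $L^{4}$ condition selects the least singular behaviour at each line. Multiplication by $e^{i\arg (z-z_{j})}$ preserves it and shifts $\Phi _{j}$ by $2\pi$. Thus the restriction on $\Phi _{j}$ excludes only odd multiples of $\pi$.

Choose the gauge $\mathbf{A}=\nabla ^{\perp }\phi$ with $\nabla ^{2}\phi =B$, and put
\begin{equation}
\psi =\binom{u}{-i\bar{w}},\qquad U=e^{\phi }u,\qquad W=e^{-\phi }w.
\end{equation}
Both $U$ and $\bar{W}$ are complex-linear in $\psi$. The equation $H\psi =(f_{1},f_{2})^{T}$ becomes
\begin{equation}
2\dbar U=e^{\phi }(m\bar{w}+if_{2}),\qquad 2\dbar W=e^{-\phi }(m\bar{u}-\bar{f}_{1}).  \label{sys}
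\end{equation}
For $H\psi =0$, exchanging $u$ and $w$ reverses the sign of $B$.

We shall need spinors $\psi \in L_{\mathrm{loc}}^{4}$ that satisfy, more generally,
\begin{equation}
|H\psi |\leq V|\psi |  \label{ineq}
\end{equation}
away from the lines, with $V\geq 0$ bounded. Near a line, $e^{2\phi }$ is comparable to $|z-z_{j}|^{\Phi _{j}/\pi }$. Hence $U$, $W$ and the right-hand sides of (\ref{sys}) lie there in a Lebesgue space of exponent greater than $2$. A distribution in $H^{-1}$ cannot be supported at a point, so (\ref{sys}) holds across the line. After lowering $q$ towards $2$ if necessary, elliptic regularity shows that $Y=(U,W)^{T}$ belongs to the Sobolev space $W_{\mathrm{loc}}^{1,q}$. In particular $Y$ is H\"{o}lder continuous, and
\begin{equation}
|\dbar Y|\leq g|Y|,\qquad g=(|m|+V)e^{2|\phi |}\in L_{\mathrm{loc}}^{q}.  \label{carl}
\end{equation}

Inequality (\ref{carl}) determines the nature of the zeros. Write $\dbar Y=MY$ with a matrix $M$ of norm at most $g$, and let $\mathcal{C}$ be the Cauchy transform on a small disc. The equation $G=I+\mathcal{C}(MG)$ is solved by iteration. Its solution is an invertible matrix in $W^{1,q}$, and $G^{-1}Y$ is holomorphic. The radius of the disc and the norms of $G^{\pm 1}$ are controlled by $g$ alone. Consequently, unless $Y\equiv 0$, the zeros of $Y$ are isolated, and near each zero $z_{0}$
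\begin{equation}
Y=(z-z_{0})^{n}\tilde{Y},\qquad \tilde{Y}\in W^{1,q},\qquad \tilde{Y}(z_{0})\neq 0,  \label{fact}
\end{equation}
with a positive integer $n$. By a \emph{zero of $\psi$ of order $n$} we mean such a common zero of $U$ and $W$.

Finally, let $D$ be the disc $r<R$, with all the lines in its interior. The infinite-mass boundary condition \cite{bm} is
\begin{equation}
\bar{w}=-(z/R)\,u\qquad \text{on }\partial D.  \label{bc}
\end{equation}
The operator $\boldsymbol{\sigma }\cdot \mathbf{p}$ is self-adjoint on the spinors in $H^{1}(D)$ that satisfy (\ref{bc}) \cite{sa}. We call $\psi \neq 0$ a \emph{cavity spinor} if it lies in $L^{4}(D)$, is of class $H^{1}$ near $\partial D$, and satisfies (\ref{ineq}) and (\ref{bc}).

For cavity spinors we pass to the gauge in which $\phi =0$ on $\partial D$. This multiplies $U$ and $W$ by nonvanishing holomorphic functions and preserves (\ref{bc}). With $z^{\ast }=R^{2}/\bar{z}$, the formulas
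\begin{equation}
U(z^{\ast })=-\frac{R}{z^{\ast }}\overline{W(z)},\qquad W(z^{\ast })=-\frac{R}{z^{\ast }}\overline{U(z)}  \label{refl}
\end{equation}
extend $Y$ across $\partial D$ with matching boundary values. The extension obeys an inequality of the form (\ref{carl}), so (\ref{fact}) holds at boundary zeros as well. We set
\begin{equation}
N(\psi )=1+2N_{\mathrm{int}}+N_{\mathrm{bd}},
\end{equation}
where $N_{\mathrm{int}}$ and $N_{\mathrm{bd}}$ count the interior and boundary zeros with their orders.

\section{Bounds}

All the upper bounds follow from one inequality. Given a cavity spinor, let $Q$ be the monic polynomial with the same zeros as $\psi$ in $\bar{D}$, orders included. The functions $\tilde{U}=U/Q$ and $\tilde{W}=W/Q$ have no common zero, and they have equal moduli on $\partial D$. Hence neither vanishes on $\partial D$. Define the integers
\begin{equation}
k_{+}=-\operatorname{wind}\tilde{W},\qquad k_{-}=-\operatorname{wind}\tilde{U},
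\end{equation}
where the winding numbers are taken along $\partial D$.

\begin{lemma}
\label{key}One has $k_{+}+k_{-}=N(\psi )$. Moreover,
\begin{equation}
\pi k_{\pm }\leq \Phi _{\pm }+\frac{1}{2}\int_{D}\frac{(\varepsilon |m|+V+|\nabla \varepsilon |)^{2}}{\varepsilon }  \label{wind}
\end{equation}
whenever $\varepsilon$ is a constant in $(0,1)$ or a Lipschitz function on $\bar{D}$ with values in $(0,1/2]$.
\end{lemma}

\proof By (\ref{bc}), the phase of $\tilde{U}\tilde{W}$ on $\partial D$ is that of $-(R/z)\bar{Q}/Q$. An interior zero contributes $-2$ to the winding of $\bar{Q}/Q$. A boundary zero $b$ contributes $-1$, because $(\bar{z}-\bar{b})/(z-b)=-R^{2}/(zb)$ on $\partial D$. This proves the first assertion.

Introduce
\begin{equation}
t=\ln \left\vert \frac{u}{w}\right\vert ,\qquad P=\tanh t=\frac{|u|^{2}-|w|^{2}}{|\psi |^{2}},\qquad \mathbf{X}=\nabla \arg \frac{u}{w}-2\mathbf{A}.
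\end{equation}
Since $u/w=e^{-2\phi }\tilde{U}/\tilde{W}$, the function $P$ is continuous away from the lines. It equals $1$ at the zeros of $\tilde{W}$, $-1$ at the zeros of $\tilde{U}$, and $0$ on $\partial D$.

The same is true at the lines, where $P=\pm 1$. To see this, take $0<\Phi _{j}<\pi$; the other sign is symmetric. If $\tilde{U}(z_{j})\neq 0$, then $|u/w|\rightarrow \infty$ at $z_{j}$. If $\tilde{U}(z_{j})=0$, then $\tilde{W}(z_{j})\neq 0$. By (\ref{sys}), $\dbar\tilde{U}$ is bounded near $z_{j}$, so $\tilde{U}=O(|z-z_{j}|^{\beta })$ for every $\beta <1$. Taking $\beta >\Phi _{j}/\pi$ gives $|u/w|\rightarrow 0$.

Where $uw\neq 0$, Eq. (\ref{sys}) gives
\begin{equation}
2\dbar\ln \frac{U}{W}=\frac{-mP|\psi |^{2}+if_{2}w+\bar{f}_{1}u}{uw}.
\end{equation}
The modulus of the left-hand side is $|\mathbf{X}-\nabla ^{\perp }t|$, and $|\psi |^{2}=2|uw|\cosh t$. Therefore
\begin{equation}
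\mathbf{X}=\nabla ^{\perp }t+\mathbf{Z},\qquad |\mathbf{Z}|\leq 2(|m||P|+V)\cosh t.  \label{cr}
\end{equation}
The mass is multiplied here by $P$, so it has little effect where the two components have nearly equal moduli. We exploit this with the test functions
\begin{equation}
F_{\pm }=\min \{1,\max \{0,\pm P/\varepsilon \}\}.
\end{equation}
They belong to $W^{1,q}(D)$ and vanish on $\partial D$. They are locally constant near the lines and near the zeros of $\tilde{U}$ and $\tilde{W}$.

On the set $0<\pm P<\varepsilon$ we have
\begin{equation}
\pm \varepsilon \nabla F_{\pm }=(1-P^{2})(\nabla t-\mathbf{y}),\qquad \mathbf{y}=\frac{P\,\nabla \varepsilon }{\varepsilon (1-P^{2})}.
\end{equation}
Completing the square in $\nabla t$, and using (\ref{cr}) and $(1-P^{2})\cosh ^{2}t=1$, we find
\begin{equation}
\pm \varepsilon \nabla ^{\perp }F_{\pm }\cdot \mathbf{X}\geq -\frac{1-P^{2}}{4}\left( |\mathbf{y}|+|\mathbf{Z}|\right) ^{2}\geq -(\varepsilon |m|+V+|\nabla \varepsilon |)^{2}.  \label{point}
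\end{equation}
In the last step we used that either $\nabla \varepsilon =0$, or $|P|\leq 1/2$ and hence $\cosh t<2$. Outside this set, $\nabla F_{\pm }=0$ almost everywhere.

The integral of $\nabla ^{\perp }F_{\pm }\cdot \mathbf{X}$ can be computed exactly. Suppose that $F$ vanishes on $\partial D$ and equals a constant $c$ near the zero set of a function $\Theta$, which has no zeros on $\partial D$. Stokes' theorem for $(F-c)\,d\arg \Theta$ gives
\begin{equation}
\int_{D}\nabla ^{\perp }F\cdot \nabla \arg \Theta =-2\pi c\operatorname{wind}\Theta .
\end{equation}
This extends to $W^{1,q}$ by smooth approximation. Also $\int_{D}\nabla ^{\perp }F_{\pm }\cdot \mathbf{A}=-\int_{D}F_{\pm }B$. Taking $\Theta =\tilde{U}$ and $\Theta =\tilde{W}$, we obtain
\begin{equation}
\pm \int_{D}\nabla ^{\perp }F_{\pm }\cdot \mathbf{X}=-2\pi k_{\pm }\pm 2\int_{D}F_{\pm }B\leq -2\pi k_{\pm }+2\Phi _{\pm }.
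\end{equation}
Together with (\ref{point}), this proves (\ref{wind}). \qed

The first consequence is a gap. Here $\Vert m\Vert$ denotes the norm in $L^{2}(D)$.

\begin{theorem}
\label{gapthm}Suppose that $\delta =\pi -\max (\Phi _{+},\Phi _{-})>0$. Every energy $E$ of the particle in the cavity satisfies
\begin{equation}
\sqrt{\pi }R\,|E|\geq \left\{
\begin{array}{ll}
\sqrt{2\delta }-\Vert m\Vert , & \Vert m\Vert ^{2}\leq \delta /2, \\[4pt]
\delta /(2\Vert m\Vert ), & \Vert m\Vert ^{2}>\delta /2.
\end{array}
\right.
\end{equation}
\end{theorem}

\proof An eigenspinor satisfies (\ref{ineq}) with $V=|E|$. Since $N\geq 1$, one of $k_{\pm }$ is at least $1$. For constant $\varepsilon$, Eq. (\ref{wind}) then gives $\sqrt{2\varepsilon \delta }\leq \varepsilon \Vert m\Vert +\sqrt{\pi }R|E|$. Let $\varepsilon \rightarrow 1$ in the first case, and take $\varepsilon =\delta /(2\Vert m\Vert ^{2})$ in the second. \qed

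For $m=0$ and $B=0$ this reads $\pi R^{2}E^{2}\geq 2\pi$, which is the bound of Ref. \cite{gap} for the disc.

To treat the whole plane, we turn zero modes into cavity spinors by means of a weak absorbing potential.

\begin{lemma}
\label{transfer}Let $L$ be a finite-dimensional space of zero modes. Suppose that all the lines lie in $r<r_{1}$, and that no nonzero member of $L$ has a zero in the annulus $\mathcal{A}=\{r_{1}\leq r\leq r_{2}\}$. For large $R$ there is a linear map $\psi \mapsto \psi _{R}$ on $L$ such that, for every $\psi \neq 0$, $\psi _{R}$ is a cavity spinor, $\psi _{R}=\psi$ for $r\leq r_{1}$, and
\begin{equation}
k_{\pm }(\psi _{R})\leq \lfloor \Phi _{\pm }/\pi \rfloor .  \label{int}
\end{equation}
In particular $N(\psi _{R})\leq \nu$.
\end{lemma}

\proof Normalize $\psi$ in $L^{2}$. All the estimates below are uniform in $\psi \in L$. Let $\rho =1$ for $r\leq r_{2}+1$ and $\rho =R^{-2}$ elsewhere, and put
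\begin{equation}
\tau =\frac{1}{R}+\max_{\psi }\Vert \psi \Vert _{L^{2}(r>R/2)},\qquad \Lambda =1_{\mathcal{A}}+\tau \rho .
\end{equation}
Then $\tau \rightarrow 0$ as $R\rightarrow \infty$. Let $\chi$ equal $1$ for $r\leq R/2$ and fall linearly to $0$ at $r=R$. Let $\chi _{0}$ rise linearly from $0$ to $1$ across $\mathcal{A}$, and be constant on either side.

Define $H^{\prime }$ by replacing $\mathbf{A}$ with $0$ on a disc which contains the lines and has radius less than $r_{1}$. With condition (\ref{bc}), $H^{\prime }$ is self-adjoint by Ref. \cite{sa} and the Kato-Rellich theorem. Since $\Lambda$ is bounded and has a positive lower bound, the equation
\begin{equation}
(H^{\prime }-i\Lambda )\eta =f,\qquad f=-i(\boldsymbol{\sigma }\cdot \nabla \chi )\psi -i\tau \rho \chi \psi ,
\end{equation}
has a unique solution in the domain of $H^{\prime }$. Take the imaginary part of its scalar product with $\eta$. The Schwarz inequality gives
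\begin{equation}
\int_{D}\Lambda |\eta |^{2}\leq \int_{D}\frac{|f|^{2}}{\Lambda }\leq 8\tau +2\tau .
\end{equation}
Thus $\eta$ stays bounded in $L^{2}(r<r_{2}+1)$ and tends to zero in $L^{2}(\mathcal{A})$. By interior elliptic estimates, the first fact bounds $\eta$ in a H\"{o}lder norm on $\mathcal{A}$. Hence $\eta \rightarrow 0$ uniformly on $\mathcal{A}$.

Set $\psi _{R}=\chi \psi -\chi _{0}\eta$, which satisfies (\ref{bc}). We have $H\psi _{R}=0$ for $r<r_{1}$ and $H\psi _{R}=i\tau \rho \psi _{R}$ for $r>r_{2}$. On $\mathcal{A}$,
\begin{equation}
H\psi _{R}=-\chi _{0}(f+i\Lambda \eta )+i(\boldsymbol{\sigma }\cdot \nabla \chi _{0})\eta
\end{equation}
tends uniformly to zero, while $|\psi _{R}|$ stays bounded below. Therefore (\ref{ineq}) holds with $V=\alpha _{R}\,\rho$, where $\alpha _{R}\rightarrow 0$.

Apply Lemma \ref{key} with $\varepsilon =\varepsilon _{0}h^{2}$, where $0<\varepsilon _{0}\leq 1/2$ and
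\begin{equation}
h=\max \{1/R,\ \min \{1,\,r_{2}+2-r\}\}.
\end{equation}
We have $h^{2}\geq \rho$. The integrals over $D$ of $\rho$, $|\nabla h|^{2}$ and $h^{2}m^{2}$ are bounded independently of $R$, the last by assumption (b). The integral in (\ref{wind}) is thus at most $C(\varepsilon _{0}+\alpha _{R}^{2}/\varepsilon _{0})$. It can be made arbitrarily small by choosing first $\varepsilon _{0}$ and then $R$. Since $k_{\pm }$ are integers, (\ref{int}) follows. \qed

We can now prove the main result.

\begin{theorem}
\label{count}Under assumptions (a) and (b), the number $d$ of linearly independent zero modes satisfies $d\leq \nu$. If $\min (\Phi _{+},\Phi _{-})<\pi$ and $d$ is even and positive, then $d\leq \nu -1$.
\end{theorem}

\proof Take a space of zero modes of finite dimension $d\geq 1$, and a point $z_{0}$ off the lines. By (\ref{fact}), raising the order of vanishing at $z_{0}$ by one imposes at most two complex-linear conditions.

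If $d=2n+1$, some nonzero member vanishes at $z_{0}$ to order at least $n$. Its zeros are isolated, so Lemma \ref{transfer} applies to it with $r_{1}>|z_{0}|$. This gives $\nu \geq N\geq 2n+1=d$.

If $d=2n+2$, there is a two-dimensional subspace $L$ whose members vanish at $z_{0}$ to order at least $n$. If a nonzero member has a zero at another point, the preceding argument gives $\nu \geq 2n+3=d+1$, and both assertions hold. Otherwise Lemma \ref{transfer} applies to the whole of $L$, with $r_{1}>|z_{0}|$. One linear condition makes $U$ vanish at a prescribed point of $\partial D$, and then $W$ vanishes there too. Hence $\nu \geq N\geq 2n+2=d$. This proves (\ref{main}).

For the second assertion we remain in the last case. By the symmetry $u\leftrightarrow w$ we may assume $\Phi _{-}<\pi$. Suppose, for a contradiction, that $\nu =2n+2$. Every nonzero $\psi _{R}$ then has the following properties:

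\begin{itemize}
\item[(i)] its order of vanishing at $z_{0}$ is exactly $n$, and it has no other interior zero;

\item[(ii)] it has at most one boundary zero, which is simple;

\item[(iii)] if it has no boundary zero, then $\operatorname{wind}U=n-k_{-}\geq 0$.
\end{itemize}

\noindent Take a basis $(U_{1},W_{1})$, $(U_{2},W_{2})$ of this family, extended by (\ref{refl}), and define
\begin{equation}
\Delta (z,z^{\prime })=U_{1}(z)U_{2}(z^{\prime })-U_{2}(z)U_{1}(z^{\prime }).
\end{equation}
We compute one winding number in two ways.

First, (\ref{refl}) gives $\Delta (z,z^{\ast })=-(R/z^{\ast })(U_{1}\bar{W}_{2}-U_{2}\bar{W}_{1})(z)$. By (i), the last factor is $|z-z_{0}|^{2n}$ times a continuous function without zeros in $D$. So $\Delta (z,z^{\ast })$ has winding number $-1$ on circles just inside $\partial D$.

Second, by (ii) the map $b\mapsto \lbrack U_{1}(b):U_{2}(b)]$ from $\partial D$ to the Riemann sphere is well defined and injective. It is continuous, so it omits a value, and we may choose the basis with $U_{1}\neq 0$ on $\partial D$. Then $\Gamma =U_{2}/U_{1}$ traces a Jordan curve, with orientation $\omega =\pm 1$. Put $n_{1}=\operatorname{wind}U_{1}$. For $\zeta$ inside the curve, $U_{2}-\zeta U_{1}$ has winding number $n_{1}+\omega$. By (iii), $n_{1}\geq 0$ and $n_{1}+\omega \geq 0$.

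For small $\alpha >0$, the secant $\Gamma (be^{i\alpha })-\Gamma (b)$ has winding number $\omega$ as $b$ goes round $\partial D$. Indeed, by the Schoenflies theorem $\Gamma$ extends to an injective continuous map of $\bar{D}$, and the point $b$ can be moved radially to the centre without meeting $be^{i\alpha }$. Consequently
\begin{equation}
\Delta (b,be^{i\alpha })=U_{1}(b)U_{1}(be^{i\alpha })\left[ \Gamma (be^{i\alpha })-\Gamma (b)\right]
\end{equation}
has winding number $2n_{1}+\omega \geq 0$.

These two winding numbers must coincide. The function $U_{b}=\Delta (b,\cdot )$ is the first component of a member of the family with a simple zero at $b$. The bounds in the derivation of (\ref{fact}) are uniform over this compact set of members, so
\begin{equation}
U_{b}(z)=(z-b)\,[c(b)+o(1)]\qquad (z\rightarrow b)
\end{equation}
uniformly in $b$. The coefficient $c$ is continuous, being a uniform limit of continuous difference quotients. It does not vanish, because $|U|=|W|$ on $\partial D$. We also have the identity
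\begin{equation}
U_{1}(b)\Delta (z,z^{\prime })=U_{1}(z)U_{b}(z^{\prime })-U_{1}(z^{\prime })U_{b}(z).
\end{equation}
For $z$ tending to $b$ along the radius, and for $\alpha \rightarrow 0$, it follows that
\begin{align}
\Delta (z,z^{\ast })& =c(b)\,(z^{\ast }-z)\,[1+o(1)], \\
\Delta (b,be^{i\alpha })& =c(b)\,b\,(e^{i\alpha }-1)\,[1+o(1)].
\end{align}
Since $z^{\ast }-z$ is a positive multiple of $b$, both functions have winding number $\operatorname{wind}c+1$. Thus $-1=2n_{1}+\omega \geq 0$, a contradiction. \qed

For charges of one sign and total flux $\Phi$, Theorem \ref{count} gives no zero mode if $|\Phi |<\pi$, and at most one if $|\Phi |<3\pi$. Neither threshold can be raised.

\begin{theorem}
\label{sharp}Let $B$ be bounded, circularly symmetric and compactly supported, with total flux $\Phi >(2d-1)\pi$, where $d\geq 1$. For every $m_{0}>0$ there is a bounded mass, equal to $m_{0}$ at large distances, with at least $d$ independent zero modes.
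\end{theorem}

\proof Choose the unit of length so that $B=0$ for $r>1$, and take $\phi$ radial. For a radial mass, put $u=r^{-1/2}f(r)e^{il\theta }$ and $\bar{w}=r^{-1/2}g(r)e^{i(l+1)\theta }$, with $f$ and $g$ real. The equation $H\psi =0$ becomes
\begin{equation}
f^{\prime }=\frac{k}{r}f+mg,\qquad g^{\prime }=-\frac{k}{r}g+mf,\qquad k=l+\frac{1}{2}-r\phi ^{\prime }.  \label{rad}
\end{equation}
For $l=0,\dots ,d-1$ and $r>1$, $k$ equals the constant $k_{l}=l+1/2-\Phi /2\pi <0$. When $m=0$, the solution regular at the origin is $f_{l}=r^{l+1/2}e^{-\phi }$, $g=0$. Take
\begin{equation}
m=\sum_{i=0}^{d-1}c_{i}f_{i}^{2}\quad \text{for }1/2<r<1,\qquad m=m_{0}\quad \text{for }r>R>1,
\end{equation}
and $m=0$ elsewhere.

Let $y_{l}(c)$ be the value of $g/f$ at $r=1$ for the regular solution. It is smooth near $c=0$, and $y_{l}(0)=0$. From $(fg)^{\prime }=m(f^{2}+g^{2})$ we get
\begin{equation}
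\left. \frac{\partial y_{l}}{\partial c_{i}}\right\vert _{c=0}=\frac{1}{f_{l}(1)^{2}}\int_{1/2}^{1}f_{i}^{2}f_{l}^{2}\,dr.
\end{equation}
Up to positive row factors, this is the Gram matrix of linearly independent functions. By the inverse function theorem, $(y_{0},\dots ,y_{d-1})$ takes every value in a neighbourhood of the origin.

For $r>R$, the decaying solution is $f=\sqrt{r}K_{k_{l}-1/2}(m_{0}r)$, $g=-\sqrt{r}K_{k_{l}+1/2}(m_{0}r)$, where $K$ is the modified Bessel function. In the massless region $1<r<R$, the ratio $g/f$ is proportional to $r^{-2k_{l}}$. Its value at $r=1$ is therefore
\begin{equation}
-R^{2k_{l}}\,\frac{K_{k_{l}+1/2}(m_{0}R)}{K_{k_{l}-1/2}(m_{0}R)},
\end{equation}
which tends to zero as $R\rightarrow \infty$. For large $R$, one choice of $c$ matches the regular and decaying solutions for all $l=0,\dots ,d-1$. \qed

\section{Final remarks}

As long as the flux of each sign stays below $\pi$, no admissible change of the mass or of the charges can carry a bound state through zero energy. This holds in both representations and whatever the shape of the regions of negative mass. For charges of one sign, the mass can lower the threshold for the first zero mode from $2\pi$ to $\pi$, and that for the second from $4\pi$ to $3\pi$, but no further.

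Two limitations remain. For charges of one sign and large $\Phi$, the greatest possible number of zero modes is located only between about $\Phi /2\pi$ and $\Phi /\pi$. We have not determined whether $d$ modes require a flux of $(2d-1)\pi$ when $d\geq 3$. Also, assumption (b) excludes confining masses and an exact $1/r$ singularity. The solvable case $m=m_{0}+\kappa /r$, with $\kappa <0<m_{0}$ and one line of flux $\Phi$ at the origin (see Ref. \cite{coul}), nevertheless shows the same threshold. Its nodeless levels are $E=sm_{0}k/\sqrt{k^{2}+\kappa ^{2}}$ with $k=l+1/2-\Phi /2\pi$, and they first reach zero at $|\Phi |=\pi$.

\end{document}
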